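# Infinitely many Woodin cardinals from strong compactness of ω₁, without a core model induction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Say that ω₁ is *X-strongly compact* if there is a fine, countably complete ultrafilter on $\wp_{\omega_1}(X)$. Trang and Wilson proved the following [TW, Theorem 1.5].

**Theorem 1.** *Over ZF + DC, the following are equiconsistent.*

1. *AD.*
2. *ω₁ is ℘(ω₁)-strongly compact.*
3. *ω₁ is ℝ-strongly compact and ω₂-strongly compact.*
4. *ω₁ is ℝ-strongly compact and $\square_{\omega_1}$ fails.*

The hard direction is from (4) to (1), and theirs is the only proof I know. It is a core model induction. It uses core models relative to operators, strategy mice, the scale analysis of $L(\mathbb R)$, mouse witness conditions, the Kechris–Woodin transfer theorem, and suitable premice guided by self-justifying systems. I replace it with a direct proof of the next theorem, which uses none of these.

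**Theorem 2 (ZF + DC).** *If ω₁ is ℝ-strongly compact and $\square_{\omega_1}$ fails, then some transitive set or class satisfies ZFC + "there are infinitely many Woodin cardinals".*

**Scope.** Theorem 1 is proved here in full, without assuming any result of [TW]. That paper also proves equiconsistencies with $\mathrm{AD}_{\mathbb R}$ and with $\mathrm{AD}_{\mathbb R}+\mathrm{DC}$ (its Theorems 1.6 and 1.7). **I have not found simpler proofs of those, so this paper covers only the first of its two headline results.** Their induction also yields $\mathrm{AD}^{L(\mathbb R)}$ outright. That is not part of Theorem 1, and I do not recover it.

The proof uses only ordinary extender models and has three steps.

- In ZFC, either some $K^c$ construction over a given base produces a new Woodin cardinal that no later construction can destroy, or $K^c$ is fully iterable (§3).
- Under (4), the second alternative fails in $\mathrm{HOD}_\sigma$ for almost every countable $\sigma\subseteq\mathbb R$ (§4).
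- An iterated ultraproduct glues ω of these steps together (§5).

What is new is the use of this dichotomy and the gluing in place of the induction. The ingredients have precedents:

- The argument that a certified construction does not move in a comparison comes from [SS, §3] and [Sz1], where it is credited to Steel.
- Lemma 6(b) and the use of Kunen's argument in §4 follow [TW], who build on [Sc].
- The comparison in §4 follows [St1, 8.6].
- The gluing is modelled on Woodin's Prikry-forcing argument in [KW].

## 2. Background

In §§2–3 we assume ZFC and

**(S)** no transitive set satisfies ZFC + "there are infinitely many Woodin cardinals".

By Shoenfield absoluteness, (S) passes to inner models and their generic extensions.

Premice and iteration trees are those of [MS, St3], and all trees are normal. We write $o(M)$ for the height of $M$, $M|\alpha$ for its initial segment of height $\alpha$, and $M\|\alpha$ for the passive version of that segment. The $k$-th core is $\mathfrak C_k(M)$, and the common part model of a tree $\mathcal T$ is $M(\mathcal T)$.

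By (S), no extender of a premouse has infinitely many Woodin cardinals below its critical point. So all premice are tame, and their Woodin cardinals are cutpoints.

### Q-structures

A premouse or phalanx is *countably iterable* (c.i.) if its countable elementary substructures are $(\omega_1+1)$-iterable. "Above $\delta$" restricts this to extenders with critical point above $\delta$, or above its collapse.

Suppose $\delta$ is Woodin in $R$, or $\delta=o(R)$. Then $R$ *kills* $\delta$ if it projects below $\delta$ or defines a counterexample to the Woodinness of $\delta$.

Let $M$ be passive of height $\delta$. A *Q-structure for $M$* is a $\delta$-sound $R\trianglerighteq M$ that kills $\delta$. It is called c.i. if it is c.i. above $\delta$. A tree is *guided* if, at each limit stage, the branch model has an initial segment that is a c.i. Q-structure for the common part.

A premouse $P$ with cutpoint $\delta$ is *plain above $\delta$* if either

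- (i) $P$ is a passive model of ZFC⁻ with a largest cardinal and no Woodin cardinal above $\delta$, or
- (ii) $P$ is a Q-structure for $P|\delta$.

For trees above $\delta$ on such $P$, every cofinal wellfounded branch has a Q-structure. The uniqueness and reflection arguments for Q-structures therefore apply.

**Fact A** ([St3, §6.2], [St1, §2]). *A countable plain premouse has at most one $(\omega_1+1)$-strategy above $\delta$.*

*Let $\Phi$ be a plain premouse, or a phalanx of premice of kind (i), that is c.i. above $\delta$. Let $\mathcal T$ be a guided tree on $\Phi$ above $\delta$. If $\mathcal T$ has a last model, its normal one-step extensions are wellfounded. If $\mathcal T$ has limit length and $M(\mathcal T)$ has a c.i. Q-structure, then exactly one cofinal wellfounded branch extends $\mathcal T$ to a guided tree.*

### Constructions

Let $(M,F)$ be an active premouse, with $\alpha=\mathrm{crit}(F)$ and $\nu=\nu(F)$. Call $F$ *certified* if $\alpha$ is inaccessible and every $A\subseteq V_\alpha$ has a *certificate*. This is an extender ultrapower map $i:N\to N'$ with critical point $\alpha$, between transitive power admissible sets closed under ${<}\alpha$-sequences, such that:

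- **(C1)** $V_\alpha\cup\{A,M|\alpha\}\subseteq N$ and $V_{\nu+1}\subseteq N'$.
- **(C2)** For $a\in[\nu]^{<\omega}$ and $X\subseteq[\alpha]^{|a|}$ in $M\cap N$, we have $X\in F_a$ iff $a\in i(X)$.
- **(C3)** $i(M|\alpha)\,\|\,o(M)=M$, and $i(M|\alpha)$ has the same subsets of $\alpha$ as $M$.

Certificates lift to extensions by forcing of size less than $\alpha$.

Let $B$ be a passive premouse of height $\delta$. A *construction over $B$* is a sequence $\langle N_\xi\rangle$ formed as follows.

- $N_0=B$.
- Given $N_\xi$, put $M=\mathfrak C_\omega(N_\xi)$. Then $N_{\xi+1}$ is either the next $J$-level over $M$, or $(M,F)$ with $F$ certified and $\mathrm{crit}(F)>\delta$.
- At limits, take the usual lim inf.

If $B\ne V_\omega$, we stop as soon as a model or core kills $\delta$.

**Fact B** ([St1, §9], [St3, §6], [ANS]). *Under (S), the cores of the models of a construction exist and are c.i. above $\delta$.*

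Call $B$ a *base* if $B=V_\omega$ or $B$ has no c.i. Q-structure. This property depends only on $V_{\delta+\omega}$. **A construction over a base never kills $\delta$**, because the $\delta$-core of the first model or core to do so would be a c.i. Q-structure.

Now let $\Omega$ be measurable and let $B\in V_\Omega$ be a base. For $\theta<\Omega$, let $W^\theta$ be the model $N_\Omega$ of the maximal construction over $B$ with critical points above $\theta$. "Maximal" means that an extender is added whenever possible, with $\nu(F)$ least.

**Fact C** ([St1, §1], [St3, §6.3]). *$W^\theta$ is a model of ZFC of height $\Omega$. For any normal measure on $\Omega$, almost every $\alpha$ satisfies $(\alpha^+)^{W^\theta}=\alpha^+$.*

### Soundness witnesses

A *weasel* is a premouse of height $\Omega$. Relative to a stationary $S\subseteq\Omega$, a set $\Gamma$ is *thick* in a weasel $W$ if the following holds for all but nonstationarily many $\alpha\in S$: $\alpha$ is inaccessible, is not measurable in $W$, and satisfies $(\alpha^+)^W=\alpha^+$, and $\Gamma$ contains $\alpha$ and an $\alpha$-club subset of $\alpha^+$. The weasel is *thick* if $\Omega$ is thick in it.

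A *$\beta$-witness* is a thick weasel $W\trianglerighteq B$ such that:

- $W$ has no Woodin cardinal above $\delta$ and is $(\Omega+1)$-iterable above $\delta$;
- for every thick $\Gamma$, each element of $W|\beta$ is definable in $W$ from parameters in $\Gamma\cup B$.

A *small extension* is an extension by a forcing in $V_\Omega$, possibly trivial.

**Fact D** ([St1, §§3–5]).

1. *Suppose $W^0$ has no Woodin cardinal above $\delta$ and is $(\Omega+1)$-iterable above $\delta$ in every small extension. Then for each $\beta<\Omega$, some elementary hull of $W^0$ collapses to a weasel that is a $\beta$-witness in every small extension.*
2. *A wellfounded ultrapower of a thick weasel by an extender in $V_\Omega$ is thick. In a successful comparison of a thick weasel with a phalanx of thick weasels, neither main branch drops and the last models are equal. These ultrapower and iteration maps fix a thick set pointwise. Hence two compositions of such maps, from a $\beta$-witness $W$ into the same model, agree on $W|\beta$.*

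**Fact E** ([SZ]). *$W^0$ satisfies $\square_\lambda$ for each of its cardinals $\lambda>\delta$.*

*On the form of these facts.* They are stated relative to $B$, with certificates stronger than Steel's. Stronger certificates do not affect Fact B. The proofs of Facts C and D use maximality only for restrictions of the extender of an ultrapower map $j$ by a normal measure on $\Omega$. Those are certified by restricting $j$ to transitive models of size $\Omega$, and such certificates meet our definition.

In [St1, §§3–5], the anti-large-cardinal hypothesis supplies iterability and the absence of Woodin cardinals. Here both are hypotheses of Fact D; see [St2] for the tame setting. Where iterability for stacks is needed, it follows from the existence of a unique normal $(\Omega+1)$-strategy [Sz2].

## 3. A dichotomy in ZFC

Fix $\Omega$, $B$ and $\theta$ as above. Let $\langle N_\xi:\xi\le\Omega\rangle$ be the construction of $W=W^\theta$. By (S), $W$ has finitely many Woodin cardinals. Let $\delta_0$ be the largest one above $\delta$, or $\delta_0=\delta$ if there is none.

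As usual, there is a stage $\xi_0$ with $N_{\xi_0}=W|\delta_0$ after which nothing projects below $\delta_0$. From then on $\delta_0$ is never killed. By tameness, all extenders added from then on have critical point above $\max(\theta,\delta_0)$.

**Lemma 3 (absorption).** *Let $P\trianglerighteq W|\delta_0$ be plain and c.i. above $\delta_0$, with $|P|\le\max(\theta,\delta_0)$. Then some non-dropping iterate of $P$ above $\delta_0$ is an initial segment of some $\mathfrak C_k(N_\xi)$, where $\xi_0\le\xi<\Omega$ and $k\le\omega$.*

*Proof.* Suppose not. Say that $P$ *reaches* $N$ if $N$ is an initial segment of the last model of a guided tree on $P$ above $\delta_0$. By normality and Fact A, the shortest such tree is unique and iterates away least disagreements with $N$.

We show by induction that $P$ reaches every $\mathfrak C_k(N_\xi)$ with $\xi_0\le\xi<\Omega$. The trivial tree reaches $N_{\xi_0}$.

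*Cores.* Suppose $P$ reaches $\mathfrak C_k(N_\xi)$, and this differs from $\mathfrak C_{k+1}(N_\xi)$. Being unsound, $\mathfrak C_k(N_\xi)$ is the last model of the tree. By our supposition, the main branch drops. So $\mathfrak C_{k+1}(N_\xi)$ is the model to which that branch last dropped. This is an initial segment of an earlier model of the tree, so $P$ reaches it.

*Passive successors.* Suppose $P$ reaches $\mathfrak C_\omega(N_\xi)$. This model is sound, so it is not the last model of a dropping branch. By our supposition, it is not the last model of a non-dropping branch either. It is therefore a proper initial segment of the last model, and $P$ reaches the next $J$-level.

*Limits.* By induction, $P$ reaches every proper initial segment of $N_\xi$. Let $\mathcal T$ be the union of the corresponding shortest trees.

If $\mathcal T$ has a last model, that model agrees with $N_\xi$ below $o(N_\xi)$. Applying its extender indexed at $o(N_\xi)$, if there is one, reaches $N_\xi$.

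Otherwise $M(\mathcal T)=N_\xi$. Since $W$ has no Woodin cardinal above $\delta_0$, some $\mathfrak C_k(N_\zeta)$ with $\zeta\ge\xi$ kills $o(N_\xi)$. By Fact B, the $o(N_\xi)$-core of the first such model is a c.i. Q-structure for $N_\xi$. Fact A then supplies a branch of $\mathcal T$ that reaches $N_\xi$.

*New extenders.* Suppose $N_{\xi+1}=(M,F)$ and $P$ reaches $M$. Put $\alpha=\mathrm{crit}(F)$ and $\lambda=o(M)$. Let $\mathcal T$ be the shortest guided tree whose last model $M_\beta$ satisfies $M_\beta\|\lambda=M$. We show that $M_\beta|\lambda=(M,F)$.

Since $\alpha$ is inaccessible and $|P|<\alpha$, we have $\beta\ge\alpha$ and $M(\mathcal T{\restriction}\alpha)=M|\alpha$. Also $\mathcal T{\restriction}(\alpha+1)$ is coded by a subset of $V_\alpha$. Take a certificate $i:N\to N'$ with this tree in $N$, and put
$$\mathcal U=i(\mathcal T{\restriction}(\alpha+1)).$$
In $N'$, the tree $\mathcal U{\restriction}i(\alpha)$ is a guided tree on $P$ with common part $i(M|\alpha)$.

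We claim that $\mathcal U$ extends $\mathcal T$. By (C3), the two trees have the same least disagreements below $\lambda$. The Q-structures at the limit stages concerned are coded by subsets of $\nu(F)$. By (C1), $N'$ is right that they are c.i., so the two trees also choose the same branches.

The usual reflection argument shows that $\alpha$ lies on the branch of $\mathcal U$ to $i(\alpha)$. It also shows that the iteration map from $\alpha$ to $i(\alpha)$ is $i{\restriction}M^{\mathcal T}_\alpha$. With (C3), this gives
$$\wp(\alpha)\cap M^{\mathcal T}_\alpha=\wp(\alpha)\cap i(M|\alpha)=\wp(\alpha)\cap M. \tag{$*$}$$

Let $E=E^{\mathcal U}_\gamma$ be the first extender on that branch after $\alpha$. The sets in $(*)$ all lie in $N$. So by (C2), $E$ and $F$ agree up to $\min(\nu(E),\nu(F))$.

If $\nu(E)<\nu(F)$, the initial segment condition puts $E{\restriction}\nu(E)$ in $M$. This is impossible, because $\mathrm{lh}(E)$ is a cardinal of $i(M|\alpha)$.

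So $\nu(F)\le\nu(E)$, and hence $\mathrm{lh}(E)\ge\lambda$ and $\gamma\ge\beta$. Either $F=E$ or the initial segment condition applies to $F$. Its "ultrapower away" case cannot occur: $\nu(F)$ is a successor ordinal or a cardinal of $M$, so it indexes no extender. Thus $F$ is on the sequence of $M^{\mathcal U}_\gamma$.

If $\gamma=\beta$ we are done. If $\gamma>\beta$, then $\mathrm{lh}(E^{\mathcal U}_\beta)$ indexes no extender of $M^{\mathcal U}_\gamma$, so it is greater than $\lambda$. Hence $M_\beta|\lambda=M^{\mathcal U}_\gamma|\lambda=(M,F)$. This completes the induction.

*Conclusion.* Now $P$ reaches every proper initial segment of $W$. The union of the shortest trees is a tree $\mathcal T$ of length $\Omega$ with $M(\mathcal T)=W$. Let $j$ be the ultrapower map by a normal measure on $\Omega$. As in $(*)$, $\wp(\Omega)\cap j(W)$ is contained in $M_\Omega^{j(\mathcal T)}$, which has size $\Omega$. This contradicts Fact C. ∎

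Both halves of the dichotomy follow from this lemma.

**Corollary 4.** *If $\delta_0>\delta$, then $W|\delta_0$ is a base.*

*Proof.* Suppose $P$ is a c.i. Q-structure for $W|\delta_0$. It is plain and has size at most $\delta_0$. Lemma 3 gives a non-dropping iterate $P'\trianglelefteq\mathfrak C_k(N_\xi)$ with $\xi\ge\xi_0$, and $P$ is the $\delta_0$-core of $P'$.

If $P$ projects below $\delta_0$, so does $P'$. Otherwise $P=\mathfrak C_\omega(P')$, so $P$ is an initial segment of $\mathfrak C_k(N_\xi)$ or equals $\mathfrak C_\omega(N_\xi)$. In every case the construction kills $\delta_0$, a contradiction. ∎

**Corollary 5.** *Suppose that no $W^\theta$ with $\theta<\Omega$ has a Woodin cardinal above $\delta$. Then $W^0$ is $(\Omega+1)$-iterable above $\delta$ in every small extension $V[g]$.*

*Proof.* Let $P=W^0|\beta$, where $\beta>\delta$ is a successor cardinal of $W^0$. Then $P$ is plain and c.i. above $\delta$. Take any $\theta<\Omega$ that is at least $|P|$ and at least the size of the forcing for $g$.

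By Lemma 3, applied in $V$, $P$ embeds elementarily into an initial segment of a core in the construction of $W^\theta$. That construction is still certified after forcing with $\mathrm{Col}(\omega,\theta)$, and $P$ is then countable. By Facts B and A, $P$ has a unique $(\omega_1+1)$-strategy above $\delta$ in that extension.

A $\mathrm{Col}(\omega,\theta)$-extension of $V[g]$ is also one of $V$. By homogeneity, the strategy restricts to a strategy in $V[g]$ for trees of length at most $\theta$. By uniqueness, these restrictions cohere as $\beta$ and $\theta$ increase. So $W^0$ is $\Omega$-iterable above $\delta$ in $V[g]$. Trees of length $\Omega$ have branches because $\Omega$ is measurable there. ∎

## 4. One more Woodin cardinal

We now work in ZF + DC under the hypotheses of Theorem 2. We may assume (S), since otherwise the theorem holds.

Put $\kappa=\omega_1$ and fix a fine, countably complete ultrafilter $\mu$ on $\wp_{\omega_1}(\mathbb R)$. Push $\mu$ forward by sending $\sigma$ to the supremum of the ordinals coded in $\sigma$, and normalize. This gives a normal measure $U$ on $\kappa$, definable from $\mu$. Let $j$ be its ultrapower map. Since $\kappa$ is measurable, every wellorderable family of subsets of a countable set is countable.

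All ultraproducts by $\mu$ or $U$ use all functions in $V$. They are wellfounded by DC, and constant functions with hereditarily countable values represent those values. Łoś's theorem holds for uniformly wellordered families of models, which are the only ones we use.

For a finite sequence $s$ of countable sets of reals, put $H_s=\mathrm{HOD}_{\{\mu,s\}}$. This is a model of ZFC + (S) in which $\kappa$ is measurable. We write $s\sigma$ for $s$ extended by $\sigma$.

**Lemma 6.** *Fix $s$.*

*(a) For each $\eta<\kappa$, almost every $\sigma$ satisfies $V_\eta^{H_{s\sigma}}=V_\eta^{H_s}$.*

*(b) Let $H=\prod_\sigma H_{s\sigma}/\mu$, let $H^*=j(H)$, and let $\Omega=j([\sigma\mapsto\kappa]_\mu)$. Then every $A\subseteq\kappa$ lies in an extension $H^*[g]\subseteq V$ by a forcing of size less than $\Omega$.*

*Proof.* (a) We have $H_s\subseteq H_{s\sigma}$, and $V_\eta^{H_s}$ has some size $\beta<\kappa$ in $H_s$. If (a) fails, then for almost every $\sigma$ there is a least subset of $\beta$ in $H_{s\sigma}\setminus H_s$. By countable completeness, it is the same set for almost every $\sigma$. It is then ordinal definable from $\mu$ and $s$, a contradiction.

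(b) Let $Y_\sigma$ be the countable set of bounded subsets of $\kappa$ coded by reals in $\sigma$. Consider the Vopěnka algebra of subsets of $Y_\sigma$ that are ordinal definable from $\mu$ and $s\sigma$. It is countable, so its copy in $H_{s\sigma}$ has size less than $\kappa$. Each $a\in Y_\sigma$ canonically determines a generic $g_{\sigma,a}$ with $a\in H_{s\sigma}[g_{\sigma,a}]$.

By fineness and Łoś's theorem, for each bounded $a\subseteq\kappa$ the filter $g_a=[\sigma\mapsto g_{\sigma,a}]_\mu$ is generic over $H$, and $a\in H[g_a]$. Hence $g=[\alpha\mapsto g_{A\cap\alpha}]_U$ is generic over $H^*$, and $H^*[g]$ contains $[\alpha\mapsto A\cap\alpha]_U=A$. ∎

**Proposition 7.** *Let $B$ be a base in $H_s$, of height $\delta<\kappa$. For almost every $\sigma$, the model $H_{s\sigma}$ has a construction over $B$, of length less than $\kappa$, whose last model is a base of height greater than $\delta$.*

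*Proof.* By Lemma 6(a), $B$ is a base in almost every $H_{s\sigma}$. By Corollary 4, it suffices to show that in almost every $H_{s\sigma}$, some $W^\theta$ built up to $\kappa$ has a Woodin cardinal above $\delta$.

Suppose not. Then the hypothesis of Corollary 5 holds in $H^*$ at $\Omega$. By Fact D, $H^*$ has a weasel $W^-$, elementarily embeddable in its $W^0$, that is a $\kappa$-witness in all small extensions of $H^*$. Put
$$W=j(W^-),\qquad W^+=j(W).$$
We have $W^-|\kappa=W|\kappa$, and applying $j$ gives $W|j(\kappa)=W^+|j(\kappa)$. We will show that $\kappa$ is Woodin in $W$. This is a contradiction, since $\kappa>\delta$.

*Step 1: capturing the extender of $j$.* By Fact E, $W\models\square_\kappa$. Since $\square_{\omega_1}$ fails in $V$, we get $(\kappa^+)^W<\omega_2$. So in $V$ we can list $\wp([\kappa]^{<\omega})\cap W$ as $\vec X=\langle X_\beta:\beta<\kappa\rangle$.

By Lemma 6(b), $\vec X$ lies in a small extension $M_0$ of $H^*$. Put $M_1=j(M_0)$. In $M_1$, the weasel $W$ is a $j(\kappa)$-witness. Moreover $M_1$ contains
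$$j(\vec X){\restriction}\kappa=\langle j(X_\beta):\beta<\kappa\rangle .$$
So $M_1$ contains the $(\kappa,j(\kappa))$-extender $F$ derived from $j:W\to W^+$.

Fix a cardinal $\nu$ of $W$ with $(\kappa^+)^W<\nu<j(\kappa)$. Let $e:W\to R$ be the ultrapower by $F{\restriction}\nu$, and let $k:R\to W^+$ be the factor map. Then $k{\restriction}\nu$ is the identity, so $R$ and $W$ agree below $\nu$.

*Step 2: the phalanx $(W,R,\nu)$ is c.i. above $\delta$ in $M_1$.* Truncate $W$ and $R$ at any large common successor cardinal. In $M_1$, collapse a countable elementary substructure of the result to $(\bar W,\bar R,\bar\nu)$.

The hull embedding and $k$ give elementary maps $\varphi$ and $\psi$ from $\bar W$ and $\bar R$ into initial segments of $j(W^-)$ and $j(W)$, respectively. They agree below $\bar\nu$, where their values are less than $j(\kappa)$.

In $V$, choose functions representing the countably many values of these maps. By countable completeness, evaluating at $U$-almost any $\alpha$ gives elementary maps $\varphi_\alpha$ and $\psi_\alpha$ into initial segments of $W^-$ and $W$. These agree below $\bar\nu$, where their values are less than $\kappa$.

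Since $j{\restriction}\kappa$ is the identity, $j\circ\varphi_\alpha$ and $\psi_\alpha$ both map into initial segments of $W$ and agree below $\bar\nu$. By absoluteness of wellfoundedness, $M_1$ contains such a pair of maps. The pair copies trees on $(\bar W,\bar R,\bar\nu)$ to trees on $W$, which is iterable in $M_1$.

*Step 3: comparison.* In $M_1$, compare $(W,R,\nu)$ with $W$. The weasel $W$ is iterable and has no Woodin cardinal above $\delta$. So at each limit stage below $j(\Omega)$, its side supplies a c.i. Q-structure for the common part. Step 2 and Fact A then supply the branch on the phalanx side. Measurability supplies the branches at stage $j(\Omega)$.

The comparison therefore succeeds. By Fact D, neither main branch drops, and both end in the same model $Q$. Let $\ell:W\to Q$ be the iteration map on the $W$ side.

Suppose the main branch on the phalanx side starts at $W$. Its map has critical point below $\nu$, and it agrees with $\ell$ on $W|j(\kappa)$ by Fact D. Then the first extenders on the two main branches are compatible, which cannot happen in a comparison.

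So that branch starts at $R$ and gives a map $r:R\to Q$ that is the identity below $\nu$. By Fact D, $r\circ e$ and $\ell$ agree on $W|j(\kappa)$.

Let $E$ be the first extender used in $\ell$. It has critical point $\kappa$ and length greater than the cardinal $\nu$, so $\nu(E)\ge\nu$. Hence $E{\restriction}\nu=F{\restriction}\nu$. By the initial segment condition and acceptability, $F{\restriction}\nu'\in W$ for every $\nu'<\nu$.

*Step 4: conclusion.* Since $\nu$ was arbitrary, every $F{\restriction}\nu'$ with $\nu'<j(\kappa)$ lies in $W|j(\kappa)=W^+|j(\kappa)$. For any $A\subseteq\kappa$ in $W$, these extenders witness in $W^+$ that $\kappa$ is ${<}j(\kappa)$-$j(A)$-strong. By elementarity of $j:W\to W^+$, some cardinal below $\kappa$ is ${<}\kappa$-$A$-strong in $W$. So $\kappa$ is Woodin in $W$. ∎

## 5. Gluing: proof of Theorem 2

We define a tree $T$ of finite sequences $s$. For each $s\in T$ we also define a construction $\mathbb C_s$ in $H_s$, whose last model $B_s$ is a base in $H_s$.

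Start with $\mathbb C_\emptyset=\langle V_\omega\rangle$. For $s\in T$, put $s\sigma\in T$ if $H_{s\sigma}$ has a construction over $B_s$ as in Proposition 7, and let $\mathbb C_{s\sigma}$ be the least one. Thus $s\sigma\in T$ for almost every $\sigma$.

By Löwenheim–Skolem, the certificates for $\mathbb C_s$ can be found in $V_\kappa^{H_s}$. Let $\eta_s<\kappa$ be the least limit ordinal such that $V_{\eta_s}^{H_s}$ contains $\mathbb C_s$ and all the certificates it needs. Let $x_s$ be the $H_s$-least bounded subset of $\kappa$ coding the pair $(V_{\eta_s}^{H_s},\mathbb C_s)$.

For $s\in T$ and $m<\omega$, define sets of ordinals by recursion on $m-|s|$:
$$X_s^m=\begin{cases}x_{s\restriction m}&\text{if } m\le|s|,\\ [\sigma\mapsto X^m_{s\sigma}]_\mu&\text{if } m>|s|.\end{cases}$$
Put $X_s=\langle X_s^m:m<\omega\rangle$. The second formula also holds when $m\le|s|$, because $x_{s\restriction m}$ is bounded in $\kappa$. By countable completeness, $X_s=[\sigma\mapsto X_{s\sigma}]_\mu$, and so
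$$L[X_s]=\prod_\sigma L[X_{s\sigma}]\big/\mu. \tag{$**$}$$

For $m\ge1$, let $\phi(m,X)$ be the following statement:

> The sequence of premice coded by $X^m$ is a construction. Its first model is the last model coded by $X^{m-1}$, and its last model is a base of greater height.

Suppose $s\in T$ has length $m$. The sequence $X_s$ is definable from $\mu$ and $s$, so $L[X_s]\subseteq H_s$. Since $x_s\in L[X_s]$, these two models have the same $V_{\eta_s}$. Therefore $L[X_s]\models\phi(m,X_s)$.

Applying $(**)$ and Łoś's theorem $m$ times gives $L[X_\emptyset]\models\phi(m,X_\emptyset)$. This holds for every $m\ge1$.

Now work in the ZFC model $L[X_\emptyset]$. It contains bases
$$B_0\triangleleft B_1\triangleleft B_2\triangleleft\cdots$$
and a construction leading from each to the next. Concatenate these constructions to reach $B_\omega=\bigcup_m B_m$. Then continue through the ordinals without adding extenders.

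For each $m\ge1$, the part from $B_m$ onward is a construction over the base $B_m$, so it never kills $o(B_m)$. In particular no level of $L[B_\omega]$ extending $B_\omega$ projects below $o(B_\omega)$, and the continuation is just the hierarchy of $L[B_\omega]$. Thus $o(B_m)$ is Woodin in $L[B_\omega]$ for every $m\ge1$. ∎

## 6. Proof of Theorem 1

Fine countably complete ultrafilters push forward along surjections.

**(1) implies (2).** Martin's cone measure induces such an ultrafilter on $\wp_{\omega_1}(\mathbb R)$. The coding lemma gives a surjection from $\mathbb R$ onto $\wp(\omega_1)$.

**(2) implies (3).** There are surjections from $\wp(\omega_1)$ onto $\mathbb R$ and onto $\omega_2$.

**(3) implies (4).** Suppose $\vec C$ is a $\square_{\omega_1}$-sequence. Recursion along $\vec C$ gives a sequence of surjections from $\omega_1$ onto the nonzero ordinals below $\omega_2$. So $\omega_2$ is regular.

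Let $i$ be the ultrapower map of $L[\vec C]$ by a fine countably complete ultrafilter on $\wp_{\omega_1}(\omega_2)$. Then
$$\gamma=\sup i[\omega_2]\le[\sigma\mapsto\sup\sigma]<i(\omega_2).$$
The map $i$ is continuous at ordinals of countable cofinality. So the set
$$Z=\{\alpha<\omega_2: i(\alpha)\text{ is a limit point of }i(\vec C)_\gamma\}$$
is unbounded in $\omega_2$.

For $\alpha<\beta$ in $Z$, coherence and elementarity give $C_\alpha=C_\beta\cap\alpha$. The order types of the $C_\alpha$ therefore increase strictly along $Z$. They are all at most $\omega_1$, which contradicts the regularity of $\omega_2$.

**Con(4) implies Con(1).** By Theorem 2, Con(4) implies the consistency of ZFC with infinitely many Woodin cardinals. Woodin's derived model theorem [St4] turns a model of that theory into a model of ZF + AD + $V=L(\mathbb R)$. Such a model satisfies DC [Ke]. ∎
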